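\documentclass[10pt]{amsart}
\usepackage[text={5.8in,8.6in},centering]{geometry}
\usepackage{amssymb,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spun 4--manifolds and 1--bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meier's theorem that the spin and the twisted-spin of a 3--manifold with a genus $g$ Heegaard splitting have $(3g,g)$--trisections. Each of these manifolds is a union of two copies of one 2--handlebody, and the $2g$ attaching circles form a link in 1--bridge position. The same link gives trisection diagrams, including doubly-pointed diagrams for all twist-spun knots.
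\end{abstract}

\maketitle

\section{Outline}

A trisection, in the sense of Gay and Kirby~\cite{GK}, cuts a closed 4--manifold into three 1--handlebodies. Spinning is a basic source of trisections of small genus. Write $\Ss(M)$ and $\Ss^*(M)$ for the spin and the twisted-spin of a closed, connected, orientable 3--manifold $M$. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[{Meier~\cite[Theorem~1.2]{Meier}}]\label{thm:main}
If $M$ has a Heegaard splitting of genus $g$, then both $\Ss(M)$ and $\Ss^*(M)$ have $(3g,g)$--trisections.
\end{theorem}

Meier gave two proofs, one by homotoping a Morse 2--function and one by building the spine of the trisection. Baykur and Saeki~\cite{BS} gave another construction by singularity theory, and Kegel and Schm\"aschke~\cite{KS} extended Meier's second argument to open books. For $\Ss(M)$, Dissler has two further proofs. One glues relative trisections and destabilizes~\cite{D1}. The other, which also works in higher dimensions, cuts the spin into wedges and transfers a family of tubes from each wedge to its neighbor~\cite{D2}. This last is the most elementary earlier proof we know. It does not treat $\Ss^*(M)$, and its pieces have singular corners that are repaired in a separate step.

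Our proof uses only handle attachments, and it rests on one observation. The spin is a double, so its 2--handles are attached along $g$ curves on the Heegaard surface together with their meridians. Each of these $2g$ circles has one overpass and one underpass. Adding one tube per circle to the Heegaard surface gives a trisection surface, of genus $g+2g$. Twisting merely braids the meridians, and braiding creates no new bridges.

The tools are not new. The passage from handles to trisections is due to Gay and Kirby~\cite[Section~4]{GK} (see also~\cite{MSZ}); we reprove the case we need. Tubing along bridges is the classical way to bound tunnel number by bridge number. Handle decompositions of doubles are standard~\cite[Section~4.6]{GS}, and Hsueh~\cite{Hsueh} drew Kirby diagrams for open books, a class that includes both spins. It is remarked in~\cite{KS} that such diagrams yield some trisection by Kepplinger's algorithm~\cite{Kep}. What we add is the 1--bridge position, which gives genus $3g$ for every amount of twisting.

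Diagrams can be read off from the proof. Let $t_\kappa$ denote a Dehn twist about a curve $\kappa$.

\begin{theorem}\label{thm:diag}
Let $(S,\delta,\eps)$ be any Heegaard diagram for $M$. The local modification along the curves of $\eps$ given in Section~\ref{sec:diag} produces a trisection diagram $(\Sigma,\alpha,\beta,\gamma)$ for $\Ss(M)$. For the curve $\kappa$ given there, $(\Sigma,\alpha,\beta,t_\kappa\gamma)$ is a trisection diagram for $\Ss^*(M)$.
\end{theorem}

\begin{theorem}\label{thm:dp}
Let $(S,\delta,\eps,z,w)$ be a doubly-pointed Heegaard diagram for a knot $K\subset M$, and choose $\kappa$ as in Section~\ref{sec:dp}. For every $n\in\Z$, the tuple $(\Sigma,\alpha,\beta,t_\kappa^n\gamma,z,w)$ is a doubly-pointed trisection diagram for the $n$--twist-spin of $(M,K)$.
\end{theorem}

These are counterparts of \cite[Theorems~1.4 and~1.5]{Meier}, with one difference. There the twisting is also described as a local change near each curve of $\eps$, whereas our curve $\kappa$ is not local. Remark~\ref{rmk:twist} explains why we depart from that description.

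\subsection*{Organization}
Section~\ref{sec:back} fixes definitions. Section~\ref{sec:proofs} proves Theorem~\ref{thm:main} and then extracts the diagrams. Section~\ref{sec:cor} records a by-product and discusses the twisted diagrams.

\section{Background}\label{sec:back}

Everything is smooth, and corners are rounded as usual when attaching handles.

\subsection{Spun 4--manifolds and 2--knots}

Let $N$ be $M$ minus an open ball. Identify $\partial N$ with the round sphere, and let $R_\theta$ be rotation through the angle $\theta$ about the polar axis. For $n\in\Z$, put
\[
\Ss^n(M)=(N\times S^1)\cup_{\tau^n}(\partial N\times D^2),\qquad \tau(p,\theta)=(R_\theta p,\theta).
\]
Then $\Ss(M)=\Ss^0(M)$ and $\Ss^*(M)=\Ss^1(M)$. Suppose a knot $K$ meets the deleted ball in an unknotted arc with ends at the poles $z,w$, and let $\upsilon=K\cap N$. The \emph{$n$--twist-spin} of $(M,K)$ is $\Ss^n(M)$ together with the sphere $(\upsilon\times S^1)\cup(\{z,w\}\times D^2)$.

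An isotopy of $\partial N$ extends over $N$, so we may take any disk in $\partial N$ as the southern hemisphere. When a knot is present, the disk should contain $w$ in its interior and miss $z$. We do not track orientations. Reflecting $S^1$ exchanges $n$ and $-n$, so the handedness of twists will not matter.

\subsection{Heegaard splittings and trisections}

A genus $g$ Heegaard diagram $(S,\delta,\eps)$ presents $N$ as a handlebody $H$ with 2--handles attached along $\eps_1,\dots,\eps_g\subset S=\partial H$. The curves $\delta$ form a \emph{cut system} for $H$: they bound disjoint disks that cut $H$ into a ball.

A \emph{bridge disk} for a properly embedded arc in a handlebody is an embedded disk cobounded by the arc and an arc in the boundary, called its \emph{shadow}. A link is in \emph{1--bridge position} for a Heegaard splitting if each component meets each handlebody in one arc, and the arcs in each handlebody have pairwise disjoint bridge disks.

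A \emph{$(G,k)$--trisection} of a closed 4--manifold is a decomposition into three copies of $\natural^k(S^1\times B^3)$ that meet pairwise in genus $G$ handlebodies, whose common boundary $\Sigma$ is the triple intersection. A \emph{trisection diagram} for it consists of $\Sigma$ and a cut system for each of the three handlebodies.

\subsection{Doubly-pointed diagrams}

Two points $z,w$ in the complement of the curves of a diagram determine an arc in each handlebody: join them on the surface, avoiding that handlebody's cut system, and push the arc inward. In a Heegaard diagram the two arcs form a knot. A doubly-pointed trisection diagram \emph{describes} a 2--knot if the 2--knot meets the three handlebodies in these arcs and meets each 4--dimensional piece in a boundary-parallel disk~\cite[Section~2.3]{Meier}.

\section{Proof of main theorems}\label{sec:proofs}

We begin with the Gay--Kirby construction, in the form suited to bridges.

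\begin{lemma}\label{lem:bridge}
Let $Z$ and $Z'$ be copies of $\natural^g(S^1\times B^3)$. Let the closed manifold $X$ be obtained from $Z$ by attaching 2--handles along a framed $m$--component link $L$ and then gluing on $Z'$. If $L$ is in 1--bridge position for a genus $g$ splitting $\partial Z=H_-\cup H_+$, then $X$ has a $(g+m,g)$--trisection.
\end{lemma}

\begin{proof}
Remove tubular neighborhoods of the $m$ arcs of $L$ from $H_+$, and add these \emph{tubes} to $H_-$ as 1--handles. Call the results $U$ and $V$, and call their common boundary $\Sigma$. Both are handlebodies of genus $g+m$; for $U$ this holds because cutting along the bridge disks gives back $H_+$. The tube of the $j$th component, together with a neighborhood of its bridge disk in $H_-$, is a solid torus $Q_j$ with that component as its core. Thus
\[
V\cong H_-\,\natural\, Q_1\,\natural\cdots\natural\, Q_m .
\]
Surgery on the core of a solid torus gives a solid torus, so the result $V_L$ of surgery on $L\subset V$ is again a handlebody.

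Insert a collar $\partial Z\times[0,1]$ between $Z$ and the 2--handles, and set
\[
X_1=Z,\qquad X_2=(V\times[0,1])\cup(\text{2--handles}),\qquad X_3=(U\times[0,1])\cup Z'.
\]
The 2--handles cancel the summands $Q_j\times[0,1]$, so $X_2\cong H_-\times[0,1]$. The piece $X_3$ is $Z'$ with a collar added along part of its boundary. Hence all three pieces are $\natural^g(S^1\times B^3)$. Their pairwise intersections are $U$, $V$ and $(\Sigma\times[0,1])\cup V_L$, and their triple intersection is $\Sigma$.
\end{proof}

Next we cut the spin in half. Let $W=N\times[-1,1]$. Fix a smooth $\lambda\colon[-1,1]\to[0,1]$ that is $0$ near $-1$ and $1$ near $[0,1]$. Define $\sigma\colon\partial W\to\partial W$ to be the identity on $N\times\{\pm1\}$ and
\[
\sigma(p,s)=(R_{2\pi n\lambda(s)}\,p,\;s)\quad\text{on }\partial N\times[-1,1].
\]

\begin{lemma}\label{lem:double}
$\Ss^n(M)\cong W\cup_\sigma W$. The twist-spun knot, if present, is the union of the two copies of $\upsilon\times[-1,1]$.
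\end{lemma}

\begin{proof}
Cut $D^2$ along the diameter $[-1,1]$ into half-disks $D_1,D_2$, containing the arcs $J_1=[0,\pi]$ and $J_2=[\pi,2\pi]$ of $S^1$. This cuts $\Ss^n(M)$ into halves $(N\times J_k)\cup(\partial N\times D_k)$. Extend the real function $n\theta$ on $J_k$ to a function $\rho_k$ on $D_k$. Rotating $\partial N\times D_k$ through $\rho_k$ undoes the twist in the gluing, and so identifies the $k$th half with $W$. The two identifications differ by rotation through $\rho_2-\rho_1$ along the diameter. This function is $0$ at $-1$ and $2\pi n$ at $1$, so we may choose the extensions to make it $2\pi n\lambda$. All of these rotations fix the poles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We trisect $\Ss^n(M)$ for every $n$. Take a genus $g$ diagram $(S,\delta,\eps)$, disjoint annuli $A_i\subset S$ around the $\eps_i$, and $P=S\setminus\bigcup A_i$. The surface $P$ is connected and lies in both $S$ and $\partial N$.

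\smallskip\noindent\emph{The handles.}
The manifold $W$ is $Z=H\times[-1,1]\cong\natural^g(S^1\times B^3)$ with 2--handles attached along the solid tori $A_i\times[-1,1]$. The surface $S=S\times\{0\}$ splits $\partial Z$ into two copies $H_\pm$ of $H$. Extend $S\times[-1,1]$ to a bicollar $S\times[-2,2]$ in $\partial Z$. In $\partial W$, the belt circle of the $i$th handle is isotopic to a meridian $\mu_i$ of $\eps_i$ lying just outside the solid torus. Turning the second copy of $W$ in Lemma~\ref{lem:double} upside down, we obtain
\[
\Ss^n(M)=Z\cup(\text{2--handles along }\eps)\cup(\text{2--handles along }\sigma(\mu))\cup Z',\qquad Z'\cong Z.
\]
By Lemma~\ref{lem:bridge} with $m=2g$, it suffices to arrange that $L_n=\eps\cup\sigma(\mu)$ is a link in $\partial Z$ in 1--bridge position.

\smallskip\noindent\emph{The bridges.}
Draw a thin bigon across $A_i$, with its two corners in $P$ and with sides $a_i^+$ and $a_i^-$, each crossing $\eps_i$ once (Figure~\ref{fig}). Take $\mu_i$ to consist of $a_i^+\times\{2\}$, $a_i^-\times\{-2\}$ and the two vertical segments over the corners. Divide $\eps_i$ into two arcs, $b_i^+$ missing $a_i^+$ and $b_i^-$ missing $a_i^-$, and push the interior of $b_i^\pm$ slightly into $H_\pm$. The arcs of $L_0=\eps\cup\mu$ in $H_\pm$ now project to the pairwise disjoint arcs $a_i^\pm,b_i^\pm$. The vertical strips joining them to $S$ are disjoint bridge disks. So $L_0$ is in 1--bridge position.

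\smallskip\noindent\emph{The twist.}
As the southern hemisphere of $\partial N$, take a disk $D\subset P$ with all $2g$ corners in its interior. Then $\sigma$ changes $\mu$ only by braiding its vertical segments inside $D\times[-1,0]$. Hence $L_n$ is a link in $\partial Z$ that agrees with $L_0$ in $H_+$. Let $\chi$ be a function of latitude that is $1$ on $D$ and $0$ outside a slightly larger disk $D'\subset P$. The map
\[
\psi(p,s)=(R_{2\pi n\lambda(s)\chi(p)}\,p,\;s)\quad\text{on }D'\times[-1,0]
\]
extends by the identity to a diffeomorphism of $H_-$, and it carries $L_0\cap H_-$ to $L_n\cap H_-$. It carries bridge disks to bridge disks, so $L_n$ is in 1--bridge position too.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!15] (0,-.7) rectangle (8.5,.7);
\draw[very thick,dashed] (0,0)--(2.5,0);
\draw[very thick,dashed] (6,0)--(8.5,0);
\draw[very thick] (2.5,0)--(6,0);
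\draw[very thick] (2.5,1.1) .. controls (1.5,.6) and (1.5,-.6) .. (2.5,-1.1);
\draw[very thick,dashed] (2.5,1.1) .. controls (3.5,.6) and (3.5,-.6) .. (2.5,-1.1);
\draw (6,1.2)--(6,.7) .. controls (6.7,.3) and (6.7,-.3) .. (6,-.7)--(6,-1.2);
\draw[dashed] (6,.7) .. controls (5.3,.3) and (5.3,-.3) .. (6,-.7);
\fill (2.5,1.1) circle (2.2pt);
\fill (2.5,-1.1) circle (2.2pt);
\fill (2.5,0) circle (2.2pt);
\fill (6,0) circle (2.2pt);
\node at (1.75,.95) {$a_i^+$};
\node at (3.3,.95) {$a_i^-$};
\node at (4.3,.28) {$b_i^+$};
\node at (.7,.28) {$b_i^-$};
\node at (6.8,-.42) {$\delta^+$};
\node at (5.3,-.42) {$\delta^-$};
\node at (8.1,.42) {$A_i$};
\end{tikzpicture}
\caption{The annulus $A_i$, with its left and right edges identified. Solid arcs go into $H_+$ and dashed arcs into $H_-$. The thin curves are used only in Section~\ref{sec:diag}.}
\label{fig}
\end{figure}

\subsection{From Heegaard diagrams to trisection diagrams}\label{sec:diag}

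Choose the annuli so that $\delta$ crosses them in spanning arcs, and choose the bigons disjoint from $\delta$. The local modification has two steps.

\begin{enumerate}
\item The part of $\eps_i$ outside the bigon is an interval containing one common endpoint of $b_i^+$ and $b_i^-$. Slide the strands of $\delta$ along this interval, within $A_i$, until they miss $b_i^+$. Doing so for all $i$ gives curves $\delta^+$. Sliding them until they miss $b_i^-$ instead gives curves $\delta^-$.
\item For each of the $2g$ pairs $x^\pm=a_i^\pm$ and $x^\pm=b_i^\pm$, delete small disks about the two common endpoints and join the holes by a tube. Close up $x^+$ and $x^-$ by disjoint arcs along this tube, obtaining curves $\hat x^+$ and $\hat x^-$.
\end{enumerate}
The choice of arcs in (2) is unique up to a diffeomorphism of the tube. Call the new surface $\Sigma$, and put
\[
\alpha=\delta^+\cup\hat a^+\cup\hat b^+,\qquad
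\beta=\delta^-\cup\{\text{meridians of the tubes}\},\qquad
\gamma=\delta^-\cup\hat a^-\cup\hat b^-.
\]
Finally, let $\kappa=\partial D$, where $D\subset P$ is any disk with the corners of all the bigons in its interior.

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
We find cut systems for the handlebodies $U$, $V$ and $V_{L_n}$ of Lemma~\ref{lem:bridge}. The first two do not depend on $n$, and their boundary is $\Sigma$. The curves $\delta^\pm$ bound disks in $H_\pm$ that are vertical in the bicollar, and these miss the bridge disks of $L_0$ in $H_\pm$.

The bridge disks in $H_+$ become disks in $U$ bounded by the curves $\hat x^+$, running along the undersides of the tubes. With the $\delta^+$--disks they cut $U$ into a ball, which gives $\alpha$. The cocores of the tubes and the $\delta^-$--disks cut $V$ into a ball, which gives $\beta$.

For $V_{L_0}$ we need the $\delta^-$--disks and a meridian disk of each surgered solid torus $Q_j$. The latter is bounded by the framed push-off of the core to $\Sigma$. Each component of $L_0$ projects to an embedded circle $x^+\cup x^-$ and has the blackboard framing: for $\eps_i$ this is the framing by $A_i$, and for $\mu_i$ it is the $0$--framing that the belt circle carries. So the push-off runs along $x^-$ and returns along the top of the tube. This is $\hat x^-$, which gives $\gamma$.

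For general $n$, extend $\psi$ over the tubes by the identity. Near $\mu$ it agrees with $\sigma$, and near $\eps$ it is the identity, so it takes $L_0\subset V$ to $L_n\subset V$ as framed links. It therefore induces a diffeomorphism $V_{L_0}\to V_{L_n}$. Its restriction to $\Sigma$ is $t_\kappa^n$, so $t_\kappa^n\gamma$ is a cut system for $V_{L_n}$.
\end{proof}

\subsection{Doubly-pointed diagrams}\label{sec:dp}

Now let $z,w$ be base points describing $K$. Keep the annuli and bigons away from them, and choose the disks $D\subset D'$ with $w\in\operatorname{int}D$ and $z\notin D'$. Again $\kappa=\partial D$.

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
The arc $K\cap N$ is the arc $\upsilon\subset H$ determined by $z,w$, which we take as the poles of $\partial N$. It has a shadow $u\subset S\setminus\delta$. Treat $u$ as one more strand of $\delta$ in the local modification, obtaining arcs $u^\pm$.

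The boundary of $\upsilon\times[-1,1]\subset Z$ meets $H_\pm$ in an arc $\upsilon_\pm$, which we take to be vertical in the bicollar. This arc has a bridge disk $\Delta_\pm$ with shadow $u^\pm$, also vertical in the bicollar, and missing the $\delta^\pm$--disks and the bridge disks of $L_0$. Moreover $\psi$ fixes $\upsilon_-$.

By Lemma~\ref{lem:double}, the 2--knot meets $U$ in $\upsilon_+$. It meets $V$ and $V_{L_n}$ in $\upsilon_-$. The disks $\Delta_+$, $\Delta_-$ and $\psi(\Delta_-)$ show that these are the arcs determined by $z,w$ and the cut systems $\alpha$, $\beta$ and $t_\kappa^n\gamma$, respectively.

The 2--knot meets $X_1$ in $\upsilon\times[-1,1]\subset H\times[-1,1]$, which is boundary parallel because $\upsilon$ is. It meets $X_3$ in a copy of the same disk, extended through a collar. It meets $X_2$ in $\upsilon_-\times[0,1]$, which is boundary parallel across $\psi(\Delta_-)\times[0,1]$, a ball that misses the 2--handles.
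\end{proof}

\section{Corollaries, examples, and questions}\label{sec:cor}

When $n=0$, the proof of Theorem~\ref{thm:main} uses only that the curves $\eps_i$ are disjoint. Their framings play no role. So it also proves the following.

\begin{corollary}
Let $H$ be a genus $g$ handlebody. Form $W$ from $H\times[-1,1]$ by attaching 2--handles, with any framings, along $m$ disjoint curves in $\partial H\times\{0\}$. Then the double of $W$ has a $(g+2m,g)$--trisection.
\end{corollary}

For example, let $g=m=1$, and let the curve have winding number $p$. The double is $\partial(W\times[0,1])$, which is obtained by surgery on a loop of winding number $p$ in $S^1\times S^3$. The two parities of the framing give the two possible surgeries. Thus the $(3,1)$--trisections of all of Pao's manifolds, found in \cite{BS,Meier}, come from the same argument.

\begin{remark}\label{rmk:twist}
In the text of \cite[Sections~3.1 and~3.2]{Meier}, the twisted diagrams are obtained from the untwisted ones by Dehn twisting the curves called $\gamma_{2g+i}$ about the curves called $\beta_{g+i}$. Read literally, this does not give a trisection diagram. For $M=L(p,q)$, the surface there is a sphere with three tubes. Let $m_0,m_1,m_2$ be their meridians, let $l_0,l_1,l_2$ be dual longitudes, and put $e=m_0+m_1+m_2$. After $n$ twists, the $\alpha$-- and $\gamma$--curves represent
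\[
m_0,\quad l_1-l_2,\quad p\,l_1+q\,e\qquad\text{and}\qquad m_2,\quad l_0-l_1\pm n\,m_1,\quad p\,l_0+q\,e .
\]
For $np\neq0$, the quotient of $H_1(\Sigma)$ by these six classes is finite, of order $|n|p^2$, whereas a $(3,1)$--trisection diagram would give $\Z$. This remark concerns only the wording of that recipe. It makes no claim about the figures in~\cite{Meier}, and it does not affect Theorem~\ref{thm:main}.
\end{remark}

\begin{question}
Can the twist about $\kappa$ in Theorem~\ref{thm:diag} be replaced, for all $M$, by a modification supported near the curves of $\eps$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} R.~\.{I}. Baykur and O. Saeki, \emph{Simplified broken Lefschetz fibrations and trisections of 4--manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018); arXiv:1710.06529.

\bibitem{D1} R. Dissler, \emph{Relative trisections of fiber bundles over the circle}, arXiv:2304.09300.

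\bibitem{D2} R. Dissler, \emph{Multisections of $(m+3)$--dimensional $m$--spun 3--manifolds}, arXiv:2409.15469.

\bibitem{GK} D. Gay and R. Kirby, \emph{Trisecting 4--manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4--manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{Hsueh} C.-S. Hsueh, \emph{Kirby diagrams of 4--dimensional open books}, arXiv:2306.16942.

\bibitem{KS} M. Kegel and F. Schm\"aschke, \emph{Trisecting a 4--dimensional book into three chapters}, arXiv:2304.12250.

\bibitem{Kep} W. Kepplinger, \emph{An algorithm taking Kirby diagrams to trisection diagrams}, Pacific J. Math. \textbf{318} (2022).

\bibitem{Meier} J. Meier, \emph{Trisections and spun four-manifolds}, Math. Res. Lett. \textbf{25} (2018). Numbering and wording refer to arXiv:1708.01214 (August 2017).

\bibitem{MSZ} J. Meier, T. Schirmer and A. Zupan, \emph{Classification of trisections and the Generalized Property R Conjecture}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1507.06561.

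\end{thebibliography}

\end{document}
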